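\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage{hyperref}

\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\fc}{fc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\STABu}{\STAB^{u}}
\newcommand{\nnegrk}{\rank_{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
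\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Short proofs for the average case polyhedral complexity\\
of the maximum stable set problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braun, Fiorini and Pokutta showed that linear programs (LPs) for the maximum
stable set problem must be large even on random instances. They did so in two
models, and we give short, self-contained proofs for both. In the uniform model,
one LP has to serve a random family of graphs on at most $n$ vertices. A padding
argument lets us work only with graphs of stability number at most two, and gives
a $2^{\Omega(n)}$ lower bound with probability at least $1-2^{-2^n}$. This is
optimal up to the constant in the exponent, and improves the original bound
$2^{\Omega(n/\log n)}$. In the non-uniform model, the LP is tailored to a single
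random graph $G(n,p)$. We recover the original bounds in all three ranges of $p$,
with the same error probabilities and a better constant in the densest range.
Everything we need about unique disjointness follows from one short induction,
and the only result on LPs that we use is Farkas's lemma.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How many inequalities does a linear program need in order to express a
combinatorial problem, if it may use any variables it likes?
\citet{Yannakakis91} turned this into a question about the nonnegative rank of a
matrix. \citet{FMPTW15} then proved superpolynomial lower bounds for several
problems, the maximum stable set problem among them, by locating the unique
disjointness matrix inside the relevant matrices.

The nonnegative rank of unique disjointness has since been studied closely. The
first bounds relied on the corruption lemma of \citet{Razborov92}.
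\citet{BFPS15} showed that they survive the addition of a positive number to all
entries, and \citet{BM13} and \citet{BP13} sharpened this with information
theory. For the unshifted matrix, \citet{KW15} found a short combinatorial proof.

These results concern specially constructed instances. \citet{BFP16} proved that
random instances of the stable set problem are hard as well. Their paper has two
main theorems, one for a `uniform' and one for a `non-uniform' model, and our
purpose is to simplify the proofs of both.

Later work has improved the worst case. \citet{GJW18} constructed bounded degree
graphs on $n$ vertices whose stable set polytopes need $2^{\Omega(n/\log n)}$
inequalities, and a recent preprint \citep[Appendix~B.4]{BI26} announces a proof
of the Sparse Graph Conjecture of \citet{BFP16}. We use neither result.

\subsection{Contribution}
\label{sec:contribution}

We prove Main Theorems~3.1 and~4.4 of \citet{BFP16} at full strength. They keep
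their numbers below.

\paragraph{Uniform model}
The original proof selects typical graphs on $\lceil n/4\rceil$ vertices. Their
stability number is logarithmic, and a fraction of the vertex sets is discarded.
It therefore needs a theorem of \citet{BP13} on shifted unique disjointness with
sets of a fixed size and with rows deleted.

We add the same $\lceil n/2\rceil$ vertices to every vertex set. There are then
so many graphs made of two cliques that the random family contains one for
\emph{every} padded set. No row is lost, the shift is $1$, and the factor
$\log n$ disappears from the exponent. The rank bound that remains to be proved
is the plain one, and we obtain it by averaging pairs of rows or pairs of columns,
one coordinate at a time. The approximate case requires no extra work.

\paragraph{Non-uniform model}
Here we follow the plan of \citet{BFP16}, which is to find an induced subdivided
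clique by the second moment method, and shorten each step. Every row of the unique
disjointness matrix comes from a single objective function, of which we only need
an upper bound. We count only those copies of the subdivision that take each
vertex from its own prescribed class. Two copies then always overlap consistently,
automorphisms play no role, and the variance is bounded by a binomial sum. Finally,
we do not optimize the length of the subdividing paths. Length $3$ handles the
densest range, and length $2\lceil\ln(1/p)\rceil+1$ handles the other two in a
single computation.

\subsection{Outline}
\label{sec:outline}

Section~\ref{sec:preliminaries} defines the models and proves the rank bounds.
The uniform model is treated in Section~\ref{sec:uniform} and the non-uniform
model in Section~\ref{sec:nonuniform}. Section~\ref{sec:concluding} comments on
the reach of the arguments.

\section{Preliminaries}
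\label{sec:preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ and $\ln$ for the binary and the natural
logarithm. The stability number of a graph $G$ is $\alpha(G)$, and $G[W]$ is the
subgraph induced on $W$. The models are those of \citet{BFP16}.

\subsection{Linear programming formulations}

\begin{defn}[Formulation complexity]
A \emph{maximization problem} $\Pi$ is given by a finite nonempty set
$\mathcal S$ of feasible solutions, a finite set $\mathcal F$ of objective
functions $f\colon\mathcal S\to\R$, and a guarantee
$f^*\ge\max_{s\in\mathcal S}f(s)$ for each $f$. An \emph{LP formulation of size
$r$} is a polyhedron $K$, described by $r$ inequalities and any number of
equations, together with points $z^s\in K$ and vectors $w^f$ such that
\[
  \inp{w^f}{z^s}=f(s)
  \quad\text{and}\quad
  \max_{z\in K}\inp{w^f}{z}\le f^*
  \qquad\text{for all } f\in\mathcal F,\ s\in\mathcal S .
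\]
The least possible size is the \emph{formulation complexity} $\fc(\Pi)$.
\end{defn}

\subsection{From formulations to nonnegative rank}

The \emph{nonnegative rank} $\nnegrk M$ of a nonnegative matrix $M$ is the least
$r$ for which there are vectors $x_a,y_b\in\R_+^r$ with $M(a,b)=\inp{x_a}{y_b}$
for all $a,b$. We need only the easy direction of the factorization theorem of
\citet{Yannakakis91}.

\begin{lem}
\label{lem:factor}
Let $(f_a)$ be a family of objective functions of $\Pi$, let $\beta_a\ge f_a^*$,
and let $(s_b)$ be a family of feasible solutions. Then the matrix
$M(a,b)=\beta_a-f_a(s_b)$ satisfies $\nnegrk M\le\fc(\Pi)+1$.
\end{lem}

\begin{proof}
Take a formulation of size $r=\fc(\Pi)$, with inequalities $\ell_j(z)\ge0$ for
$j\in[r]$. The affine function $\beta_a-\inp{w^{f_a}}{z}$ is nonnegative on the
nonempty polyhedron $K$. By the affine form of Farkas's lemma, it agrees on $K$
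with a nonnegative combination of $1,\ell_1,\dots,\ell_r$. Let $x_a$ be the vector
of coefficients, and let $y_b$ list the values of these $r+1$ functions
at~$z^{s_b}$.
\end{proof}

\subsection{The two stable set problems}

\begin{defn}[Uniform model]
\label{def:uniform}
Let $\mathcal G$ be a family of graphs with vertex sets contained in $[n]$, and
let $\rho\ge0$. A problem belongs to the class $\STABu(\mathcal G,\rho)$ if its
feasible solutions are all subsets of $[n]$, and it has for each $G\in\mathcal G$
an objective function $f_G$ with maximum $\alpha(G)$, with guarantee
$(1+\rho)\alpha(G)$, and with
\begin{equation}
\label{eq:small}
  f_G(S)=|V(G)\cap S| \qquad\text{whenever } |V(G)\cap S|\le1 .
\end{equation}
We write $\fc(\STABu(\mathcal G,\rho))$ for the least formulation complexity of a
problem in the class, and omit $\rho$ when it is $0$.
\end{defn}

\begin{defn}[Non-uniform model]
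For a graph $G$, the feasible solutions of $\STAB(G)$ are the stable sets of $G$.
Each $W\subseteq V(G)$ gives an objective function $f_W(S)=|W\cap S|$ with
guarantee $\alpha(G[W])$.
\end{defn}

\subsection{Unique disjointness}
\label{sec:udisj}

Both bounds in the next theorem are known. Up to the constant, the first is due to
\citet{BM13}; see also \citet{BFPS15} for fixed $\theta$, and \citet{BP13}. The
second is due to \citet{KW15}. The ingredients of our proof of the first bound
(entropy, Hellinger distance and the cut-and-paste identity) come from
\citet{BJKS04}, and were applied to nonnegative rank by \citet{BP13}. We arrange
them as an induction like that of Kaibel and Weltge. This replaces the direct sum
argument for conditional mutual information, and lets one construction prove both
bounds.

\begin{thm}
\label{thm:udisj}
Let $0<\theta\le1$, and let $M$ be a nonnegative matrix whose rows and columns are
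indexed by the subsets of $[m]$, such that
\begin{equation}
\label{eq:udisj}
  M(a,b)=
  \begin{cases}
    1 & \text{if } |a\cap b|=0,\\
    1-\theta & \text{if } |a\cap b|=1.
  \end{cases}
\end{equation}
Then $\nnegrk M\ge\e^{\theta m/32}$. If $\theta=1$, then $\nnegrk M\ge(3/2)^m$.
\end{thm}

Products and square roots of vectors are taken entrywise. The entropy of a
probability vector $P\in\R_+^r$ is $\ent(P)=\sum_j\eta(P_j)$, where
$\eta(z)=-z\ln z$ and $\eta(0)=0$. It lies between $0$ and $\ln r$, and it is
concave in the following quantitative sense:
\begin{equation}
\label{eq:concave}
  \ent\Bigl(\frac{P+Q}{2}\Bigr)\ge\frac{\ent(P)+\ent(Q)}{2}
  +\frac18\bigl\|\sqrt P-\sqrt Q\bigr\|_2^2 .
\end{equation}
Indeed, fix $j$ with $\mu=\max(P_j,Q_j)>0$. Since $\eta''(z)=-1/z$, the function
$\eta(z)+z^2/(2\mu)$ is concave on $[0,\mu]$. So coordinate $j$ gains at least
$(P_j-Q_j)^2/(8\mu)\ge(\sqrt{P_j}-\sqrt{Q_j})^2/8$.

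\begin{proof}[Proof of Theorem~\ref{thm:udisj}]
Fix $r$ and $\theta$. An \emph{$m$-system} $(x,y)$ consists of vectors
$x_a,y_b\in\R_+^r$, for $a,b\subseteq[m]$, whose inner products
$\inp{x_a}{y_b}$ satisfy \eqref{eq:udisj}. Note that $x_ay_b$ is a probability
vector when $a$ and $b$ are disjoint. Form a random disjoint pair $(A,B)$ by
putting each element of $[m]$ independently into neither set, into $A$, or into
$B$, with probabilities $\frac12,\frac14,\frac14$. We claim that every $m$-system
satisfies
\begin{align}
  \E\,\ent(x_Ay_B)&\le\ln r-\theta m/32, \label{eq:entropy}\\
  \sum_{a\cap b=\emptyset}|\supp(x_ay_b)|&\le2^mr
  \qquad\text{if }\theta=1. \label{eq:support}
\end{align}
This proves the theorem, as the left sides are at least $0$ and $3^m$,
respectively.

Both claims are clear for $m=0$. Let $m\ge1$, and for $a,b\subseteq[m-1]$ put
\[
  \bar x_a=\tfrac12\bigl(x_a+x_{a\cup\{m\}}\bigr),\qquad
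  \bar y_b=\tfrac12\bigl(y_b+y_{b\cup\{m\}}\bigr).
\]
Adding $m$ to just one of $a,b$ leaves their intersection unchanged. Hence
$(\bar x,y)$ and $(x,\bar y)$, indexed by the subsets of $[m-1]$, are both
$(m-1)$-systems. Fix disjoint $a,b\subseteq[m-1]$ and write
\[
  P=x_ay_b,\qquad Q=x_{a\cup\{m\}}\,y_b,\qquad
  R=x_a\,y_{b\cup\{m\}},\qquad Z=x_{a\cup\{m\}}\,y_{b\cup\{m\}} .
\]
Then $P,Q,R$ are probability vectors, the entries of $Z$ sum to $1-\theta$, and
\[
  QR=PZ,\qquad \bar x_ay_b=\tfrac12(P+Q),\qquad x_a\bar y_b=\tfrac12(P+R).
\]

For \eqref{eq:entropy}, we use $2\sqrt{QR}=2\sqrt{PZ}\le P+Z$ to get
\[
  \bigl\|\sqrt P-\sqrt Q\bigr\|_2^2+\bigl\|\sqrt P-\sqrt R\bigr\|_2^2
  \ge\frac12\bigl\|\sqrt Q-\sqrt R\bigr\|_2^2
  \ge\frac12\sum_j(Q_j+R_j-P_j-Z_j)=\frac\theta2 .
\]
Two applications of \eqref{eq:concave} now give
\[
  \tfrac12\ent(P)+\tfrac14\ent(Q)+\tfrac14\ent(R)
  \le\tfrac12\ent(\bar x_ay_b)+\tfrac12\ent(x_a\bar y_b)-\theta/32 .
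\]
The left side is the expectation of $\ent(x_Ay_B)$ given $A\cap[m-1]=a$ and
$B\cap[m-1]=b$. Averaging over $(a,b)$ and applying the induction hypothesis to
the two $(m-1)$-systems yields \eqref{eq:entropy}.

If $\theta=1$, then $Z=0$, so $Q$ and $R$ have disjoint supports. Therefore
\[
  |\supp P|+|\supp Q|+|\supp R|\le|\supp(\bar x_ay_b)|+|\supp(x_a\bar y_b)| .
\]
Summing over $(a,b)$ and applying the induction hypothesis yields
\eqref{eq:support}.
\end{proof}

\section{Random families of graphs: the uniform model}
\label{sec:uniform}

Let $\mathcal G(n,p)$ be the random family that contains each graph with vertex
set inside $[n]$ independently with probability $p$. We treat exact and
approximate formulations together.

\begin{mainthm}[Exponential fc of $\STABu(\mathcal G)$ w.h.p.]
\label{mainthm:uniform}
Let $n\ge40$, let $2^{-\binom{n/4}{2}+n}\le p\le1$, and let
$\mathcal G=\mathcal G(n,p)$. With probability at least $1-2^{-2^n}$, we have
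\[
  \fc(\STABu(\mathcal G,\rho))\ge
  \exp\Bigl(\frac{\lfloor n/2\rfloor}{64(1+\rho)}\Bigr)-1
  \qquad\text{for all }\rho\ge0 .
\]
\end{mainthm}

Put $m=\lfloor n/2\rfloor$. The randomness is used only in the following lemma.

\begin{lem}
\label{lem:padding}
With probability at least $1-2^{-2^n}$, the family $\mathcal G$ contains for every
$a\subseteq[m]$ a graph $G_a$ with $V(G_a)\cap[m]=a$ and $\alpha(G_a)\le2$.
\end{lem}

\begin{proof}
Split $[n]\setminus[m]$ into sets $C$ and $D$ whose sizes differ by at most one,
so that $|C||D|\ge n^2/16-1/4\ge\binom{n/4}{2}$. Given $a$, consider the graphs on
$a\cup C\cup D$ in which $a\cup C$ and $D$ are cliques. Each has stability number
at most $2$, and there are at least $2^{|C||D|}\ge2^n/p$ of them. So $\mathcal G$
misses all of them with probability at most $\e^{-2^n}$. A union bound over $a$
gives failure probability at most $2^m\e^{-2^n}\le2^{-2^n}$.
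\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mainthm:uniform}]
Suppose that the graphs $G_a$ exist, and take any problem
$\Pi\in\STABu(\mathcal G,\rho)$. Let $\beta=2(1+\rho)$, which is at least the
guarantee of every $f_{G_a}$. For $b\subseteq[m]$ we have $V(G_a)\cap b=a\cap b$.
So by \eqref{eq:small}, the matrix $M(a,b)=(\beta-f_{G_a}(b))/\beta$ satisfies
\eqref{eq:udisj} with $\theta=1/\beta$. Scaling does not affect the nonnegative
rank, so Lemma~\ref{lem:factor} and Theorem~\ref{thm:udisj} give
$\fc(\Pi)+1\ge\e^{m/(32\beta)}$.
\end{proof}

In particular, Main Theorem~3.1 and Corollary~3.3 of \citet{BFP16} both hold with
an extra factor $\log n$ in the exponent.

\begin{cor}
Under the same assumptions, with probability at least $1-2^{-2^n}$ we have
$\fc(\STABu(\mathcal G))=2^{\Theta(n)}$, and
$\fc(\STABu(\mathcal G,\rho))\ge2^{\Omega(n^\varepsilon\log n)}$ for fixed
$0<\varepsilon<1$ and all $\rho\le n^{1-\varepsilon}/\log n$.
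\end{cor}

\begin{proof}
The lower bounds are special cases of the theorem. For the upper bound, take for
$K$ the simplex of probability distributions on the $2^n$ feasible solutions.
\end{proof}

\section{A single random graph: the non-uniform model}
\label{sec:nonuniform}

We use the gadget of \citet{BFP16}. For integers $t\ge2$ and $k\ge1$, let
$H_{t,k}$ arise from the complete graph on $[t]$ by replacing each edge $ij$ with
a path $P_{ij}$ that has $2k$ inner vertices. It has $t+kt(t-1)\le kt^2$ vertices.

\begin{lem}
\label{lem:sparse}
Every set $I$ of vertices of $H_{t,k}$ spans at most $(1+\frac1{2k})|I|$ edges.
\end{lem}

\begin{proof}
If $I$ contains exactly $h$ inner vertices of $P_{ij}$, then it spans at most $h$
edges of this path, unless $h=2k$, when it spans at most $2k+1$. Now sum over the
paths.
\end{proof}

\begin{lem}
\label{lem:gadget}
If $H_{t,k}$ is an induced subgraph of $G$, then $\fc(\STAB(G))\ge(3/2)^t-1$.
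\end{lem}

\begin{proof}
For $a\subseteq[t]$, let $W_a$ consist of $a$ and the inner vertices of all
$P_{ij}$ with $i,j\in a$. Let $S$ be a stable set of $G$, and put $b=S\cap[t]$.
Then $S$ contains at most $k$ inner vertices of each $P_{ij}$, and at most $k-1$
if $i,j\in b$. Writing $h=|a\cap b|$, we get
\begin{equation}
\label{eq:gadget}
  |W_a\cap S|\le k\binom{|a|}{2}+h-\binom h2\le k\binom{|a|}{2}+1\eqqcolon\beta_a .
\end{equation}
Hence $\beta_a\ge\alpha(G[W_a])$.

Every $b\subseteq[t]$ extends to a stable set $S_b$ for which the first inequality
in \eqref{eq:gadget} is tight for all $a$. To build it, number the inner vertices
of each path from an end outside $b$, if there is one, and take those with odd
numbers; drop the first of them if both ends lie in $b$. Thus
\[
  M(a,b)\coloneqq\beta_a-|W_a\cap S_b|=1-|a\cap b|+\binom{|a\cap b|}{2}
\]
satisfies \eqref{eq:udisj} with $\theta=1$. Apply Lemma~\ref{lem:factor} and
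Theorem~\ref{thm:udisj}.
\end{proof}

\subsection{Finding the gadget in a random graph}
\label{sec:embedding}

The next lemma takes the place of Lemma~4.3 of \citet{BFP16}. Its proof uses the
standard device of assigning a separate class of vertices to each vertex of the
graph sought.

\begin{lem}
\label{lem:embed}
Let $H$ be a graph on $v$ vertices in which every vertex set $I$ spans at most
$\gamma|I|$ edges, and let $0<p<1$. Then $G(n,p)$ has no induced copy of $H$ with
probability at most $g^2$, where
\[
  g=\frac{2v^2}{n\,p^{\gamma}(1-p)^{v/2}} .
\]
\end{lem}

\begin{proof}
We may assume $g<1$, so that $v\le n$. Fix disjoint sets $V_u\subseteq[n]$, for
$u\in V(H)$, each of size $N=\lfloor n/v\rfloor\ge n/(2v)$. A \emph{transversal}
is a map $\varphi$ with $\varphi(u)\in V_u$ for all $u$. Let $X_\varphi$ indicate
that $\varphi$ is an induced embedding of $H$, and let $X=\sum_\varphi X_\varphi$.
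For a set $I\subseteq V(H)$ spanning $e(I)$ edges, put
\[
  \pi_I=p^{e(I)}(1-p)^{\binom{|I|}{2}-e(I)}
  \ge\bigl(p^\gamma(1-p)^{v/2}\bigr)^{|I|}
  \ge\Bigl(\frac{v}{Ng}\Bigr)^{|I|}.
\]
With $\pi=\pi_{V(H)}$ we have $\E X=N^v\pi$.

Suppose that $\varphi$ and $\psi$ agree exactly on $I$. Since the classes are
disjoint, $X_\varphi$ and $X_\psi$ both depend on a pair of vertices only if it
lies within $\varphi(I)$, and on these pairs they make the same demands. So
$\E[X_\varphi X_\psi]=\pi^2/\pi_I$, and the covariance vanishes when $|I|\le1$.
At most $N^{2v-|I|}$ ordered pairs $(\varphi,\psi)$ agree exactly on $I$.
Chebyshev's inequality gives
\[
  \Prob[X=0]\le\frac{\Var X}{(\E X)^2}
  \le\sum_{|I|\ge2}\frac{1}{N^{|I|}\pi_I}
  \le\sum_{j\ge2}\binom vj\Bigl(\frac gv\Bigr)^j
  \le\sum_{j\ge2}\frac{g^j}{j!}\le g^2 . \qedhere
\]
\end{proof}

\subsection{Lower bounds with high probability}
\label{sec:whp}

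Let $p=p(n)$ and $n\to\infty$, and write
\[
  q(\tau)=\Prob\bigl[\fc(\STAB(G(n,p)))<2^{\tau\log(3/2)}\bigr]
\]
for the probability that the lower bound $(3/2)^\tau$ fails.

\begin{mainthm}[Super-polynomial fc of $\STAB(G(n,p))$ w.h.p.]
\label{mainthm:nonuniform}
\leavevmode
\begin{enumerate}
\item\label{item:high}
If $p=\omega(n^{-1/4})$ and $0<c<2$ is fixed, then
\[
  q(\tau)=o(1)\qquad\text{for}\quad\tau=\sqrt{c\,\frac{\ln(np^4)}{p}} .
\]
\item\label{item:middle}
If $c>0$ and $cn^{-1/3}\le p=o(1)$, then
\[
  q(\tau)=O(1/c^6)\qquad\text{for}\quad\tau=\frac{1}{\sqrt{p\ln(1/p)}} .
\]
\item\label{item:low}
If $c>0$ is fixed, $1/n<p\le cn^{-1/3}$ and $0<\delta<1$, then
\[
  q(\tau)=O(\delta^8)\qquad\text{for}\quad
  \tau=\delta\sqrt{\frac{\sqrt{pn}}{\ln(1/p)}} .
\]
\end{enumerate}
\end{mainthm}

The number $c$ in \ref{item:middle} and the number $\delta$ in \ref{item:low} may
depend on $n$. The implied constant is absolute in \ref{item:middle}, and depends
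only on $c$ in \ref{item:low}. \citet{BFP16} state \ref{item:high} for
$c<2/\sqrt3$.

\begin{proof}
Let $G$ be any graph on $n\ge2$ vertices. Taking singletons both as objective
functions and as stable sets gives the $n\times n$ matrix with zeros on the
diagonal and ones elsewhere. It has rank $n$, so $\fc(\STAB(G))\ge n-1$ by
Lemma~\ref{lem:factor}. As $2\ln(3/2)<1$, it follows that $q(\tau)=0$ when
$\tau\le2\ln n$ and $n$ is large. We may therefore assume $\tau>2\ln n$. Then
$p=o(1)$ in all three cases, since in \ref{item:high} we have
$\tau^2\le(2\ln n)/p$.

Put $t=\lceil\tau\rceil+1$, so that $(3/2)^t-1\ge(3/2)^\tau$. For any $k\ge1$, the
graph $H_{t,k}$ has $v\le(1+o(1))k\tau^2$ vertices, and Lemmas~\ref{lem:sparse},
\ref{lem:gadget} and~\ref{lem:embed} give
\begin{equation}
\label{eq:master}
  q(\tau)\le g^2,\qquad\text{where}\quad
  g=\frac{2v^2\,\e^{(1/2+o(1))pv}}{n\,p^{1+1/(2k)}} .
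\end{equation}

For \ref{item:high}, take $k=1$ and put $L=\ln(np^4)$, which tends to infinity.
Then $v\le(c+o(1))L/p$ and $np^{7/2}\ge\e^L$. Since $c<2$,
\[
  g=O(L^2)\,\e^{(c/2-1+o(1))L}=o(1).
\]

For \ref{item:middle} and \ref{item:low}, take $k=\lceil\ln(1/p)\rceil$, so that
$p^{-1/(2k)}\le\sqrt\e$. Put $\sigma=\tau^2\ln(1/p)$. Then $v\le(1+o(1))\sigma$.
In \ref{item:middle} we have $\sigma=1/p$, and in \ref{item:low} we have
$\sigma=\delta^2\sqrt{np}\le c^{3/2}/p$. In both cases $pv=O(1)$, and so
\[
  g=O\Bigl(\frac{\sigma^2}{np}\Bigr).
\]
Finally, $\sigma^2/(np)$ equals $1/(np^3)\le1/c^3$ in \ref{item:middle}, and it
equals $\delta^4$ in \ref{item:low}.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

\paragraph{Uniform model.}
The assumption on $p$ can be weakened. If we take $m=\lfloor\varepsilon n\rfloor$
in Lemma~\ref{lem:padding}, then $|C||D|\ge((1-\varepsilon)^2n^2-1)/4$. So for
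every fixed $\kappa<1/4$ and large $n$, the same proof gives
$\fc(\STABu(\mathcal G))=2^{\Theta(n)}$ with probability at least $1-2^{-2^n}$
whenever $p\ge2^{-\kappa n^2}$.

\paragraph{Non-uniform model.}
We have not tried to improve the order of the exponents in Main
Theorem~\ref{mainthm:nonuniform}. The base $3/2$ cannot be raised by counting
supports, because \citet{Sergeev26} showed that the rectangle covering number of
unique disjointness on $[m]$ is $m^{O(1)}(3/2)^m$. The square roots in the
exponents reflect the quadratic number of vertices of $H_{t,k}$.
Lemma~\ref{lem:embed} applies to any sparse graph, and hence also to smaller
gadgets such as those of \citet{GJW18}, but their hardness takes considerably more
work to prove than Lemma~\ref{lem:gadget}.

\end{document}
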